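\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ggf}{\mathsf{G}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\om}{\omega}

\begin{document}

\title{Planar Eulerian orientations and the cycle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Elvey Price have counted planar Eulerian orientations by edges and vertices, and quartic ones by vertices and clockwise faces. Behind both results is a series $\M(x)$ that is its own compositional inverse, a fact that they derive from equations in two catalytic variables.

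We give a short proof. The maps counted by a coefficient of $\M$ are encoded by walks whose steps are counted by $\M$ itself. The cycle lemma then gives $[x^{-1}]\M^j=j[x^{-j}]\M$, which is the Lagrange inversion form of $\M(\M(x))=x$. The two enumeration formulas follow in a few lines. We also prove differential algebraicity without computer algebra, lowering one of the known orders from $4$ to $3$, and we recover the solution of the six-vertex model.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Tutte~\cite{tutte}, planar maps have been counted by removing an edge and solving the resulting equation, in which an auxiliary \emph{catalytic} variable records the size of a boundary. When the maps carry an additional structure, a second catalytic variable is often needed, and the equations become much harder. This has been the case for \emph{Eulerian orientations}, that is, planar maps whose edges are directed so that every vertex has equal in- and out-degrees.

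After first studies in~\cite{BBDP,EG}, Bousquet-M\'elou and Elvey Price counted these orientations, on general maps and on quartic ($4$-valent) maps~\cite{BE20}. The quartic problem is a case of the six-vertex model, treated by Kostov~\cite{kostov} and by Elvey Price and Zinn-Justin~\cite{EZ}. In~\cite{BE25}, Bousquet-M\'elou and Elvey Price refined their results by means of the series $\Q(t,\om,v)$ that counts rooted quartic Eulerian orientations by vertices ($t$), alternating vertices ($\om$) and clockwise faces ($v$). The purpose of this paper is to give a simpler proof of their results. The two main ones read as follows.

\begin{Theorem}[{\cite[Thm.~1.1]{BE25}}]\label{thm:0}
Let $\Ggf$ count rooted planar Eulerian orientations by edges $(t)$ and vertices $(v)$. Exactly one power series $\R_0$ in $t$ without constant term satisfies
\[
t=\sum_{n,k\ge0}\frac1{n+1}\binom{2n}{n}\binom{2n+k}{k}\binom{2n+k}{n}t^k(v-1)^k\,\R_0^{n+1}.
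\]
Its coefficients are polynomials in $v$, and
\[
\Ggf=-\frac v2+\frac1{2t^2}\sum_{\substack{n,k\ge0\\ n+k>0}}\frac1{n+1}\binom{2n}{n}\binom{2n+k}{k}\binom{2n+k-1}{n}t^k(v-1)^k\,\R_0^{n+1}.
\]
Moreover, $2\Ggf=\Q(t,0,v)$. In each of the variables $t$ and $v$, this series satisfies a polynomial differential equation of order at most $3$ over $\qs(t,v)$.
\end{Theorem}

\begin{Theorem}[{\cite[Thm.~1.2]{BE25}}]\label{thm:1}
Exactly one power series $\R_1$ in $t$ without constant term satisfies
\[
t=\sum_{n,k\ge0}\frac1{n+1}\binom{2n}{n}\binom{2n+k}{k}\binom{3n+2k}{n+k}t^k(v-1)^k\,\R_1^{n+1}.
\]
Its coefficients are polynomials in $v$, and
\[
\Q(t,1,v)=-v+\frac1{t^2}\sum_{\substack{n,k\ge0\\ n+k>0}}\frac1{n+1}\binom{2n}{n}\binom{2n+k}{k}\binom{3n+2k-1}{2n+k}t^k(v-1)^k\,\R_1^{n+1}.
\]
In each of the variables $t$ and $v$, this series satisfies a polynomial differential equation of order at most $3$ over $\qs(t,v)$.
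\end{Theorem}

In both theorems, the order in $v$ obtained in~\cite{BE25} is $4$. The third solved case, $v=1$, is due to~\cite{EZ} and is reproved in~\cite{BE25}. It involves the function
\[
\theta(z)=\sum_{n\ge0}(-1)^nq^{n(n+1)/2}\sin(2n+1)z.
\]

\begin{Theorem}[{\cite{EZ}, \cite[Thm.~1.3]{BE25}}]\label{thm:six}
Let $\om=-2\cos2\alpha$, and define series $q$ and $\widetilde\R$ in $t$, without constant term, by
\[
t=\frac{\cos\alpha}{64\sin^3\alpha}\left(\frac{\theta''(\alpha)}{\theta'(\alpha)}-\frac{\theta(\alpha)\theta'''(\alpha)}{\theta'(\alpha)^2}\right),
\qquad
\widetilde\R=\frac{\cos^2\alpha}{96\sin^4\alpha}\,\frac{\theta(\alpha)^2}{\theta'(\alpha)^2}\left(\frac{\theta'''(0)}{\theta'(0)}-\frac{\theta'''(\alpha)}{\theta'(\alpha)}\right).
\]
Then
\[
\Q(t,\om,1)=\frac{t-\widetilde\R}{(\om+2)t^2}-1,
\]
and this series is differentially algebraic in $t$ and $\om$. If $\alpha\in\pi\qs$ and $\om\ne\pm2$, then $t$ is a D-finite series in $\widetilde\R$.
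\end{Theorem}

All three theorems come from one property of the trivariate series. Throughout, we write $\K=\qs(\om,v)$ and $s=t(v-1)$.

\begin{Proposition}[{\cite[Prop.~1.4]{BE25}}]\label{prop:char}
Exactly one series $\M(x)\in t\K((x))[[t]]$ has the following properties:
\begin{enumerate}
\item[(i)] $[x^{-1}]\M(x)=tv$,
\item[(ii)] $\F(x):=(x\M(x)-s)(1-\om x-\M(x))$ contains no negative power of $x$,
\item[(iii)] $\M(\M(x))=x$.
\end{enumerate}
It satisfies $[x^{-2}]\M(x)=t^2(v+\Q)$.
\end{Proposition}

The difficulty lies in (iii). In~\cite{BE25} it comes out of a system in two catalytic variables for three families of labelled quadrangulations with a boundary, combined with a symmetry of Dobrushin boundary conditions and the kernel method. Bijective proofs have since been found for the unrefined problems. For $(\om,v)=(0,1)$, one composes bijections of Budd~\cite{budd} and Zonneveld~\cite{zon}. For $(\om,v)=(1,1)$, Albenque, Duchi and Schabanel~\cite{ADS} give a recursive bijection with trees, based on a decomposition in eight cases.

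Our proof works for all $\om$ and $v$ at once. Its new ingredient is the identity
\begin{equation}\label{eq:L}
[x^{-1}]\M(x)^j=j\,[x^{-j}]\M(x)\qquad(j\ge1).
\end{equation}
We show that it is an instance of the cycle lemma, and that it is equivalent to (iii). No system has to be solved, and neither guessing nor uniqueness is needed for Theorems~\ref{thm:0} and~\ref{thm:1}. The only result that we quote in their proofs is a bijection of Ambj\o rn and Budd~\cite{AB}, also used in~\cite{BE25}. It translates the results into the language of quartic maps, and the formula for $\Ggf$ does not depend on it.

Several other ingredients are adapted from earlier work, and are reproved here. Our extraction of hills is a variant of the subpatch extraction of~\cite{EG,BE20,BE25} and of the gasket decomposition of~\cite{BBG}. Equation~\eqref{eq:tutte} and the walks of Section~\ref{sec:cycle} are counterparts, for weakly labelled maps, of an equation for patches~\cite{BE25} and of an equation for D-patches~\cite{BE20,BE25}. Lemma~\ref{lem:inv} is an invariant lemma in the style of Tutte, used in~\cite[Sec.~7]{BE25} when $v=1$.

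\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} defines $\M$ combinatorially. Section~\ref{sec:eq} proves (ii) and~\eqref{eq:L}, and Section~\ref{sec:char} deduces Proposition~\ref{prop:char}. The formulas of Theorems~\ref{thm:0} and~\ref{thm:1} are obtained in Section~\ref{sec:01}, and that of Theorem~\ref{thm:six} in Section~\ref{sec:six}. Section~\ref{sec:DA} deals with the differential equations. Sections~\ref{sec:six} and~\ref{sec:DAsix} are needed for Theorem~\ref{thm:six} only.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orientations and labelled maps}

Maps are connected and planar, and may have loops and multiple edges. They are rooted at a corner, or equivalently at an oriented edge. The \emph{atomic} map has one vertex and no edge. An Eulerian orientation has at least one edge, and its root edge is directed as the rooting prescribes. A vertex is \emph{alternating} if the edges around it point alternately in and out. A face is \emph{clockwise} if it lies to the right of all its edges.

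A map is \emph{weakly labelled} if its vertices carry integers that differ by at most $1$ along each edge. An edge with equal labels at both ends is \emph{monochromatic}. If there is no such edge, the map is \emph{labelled}.

Given an Eulerian orientation, give the label $0$ to the face on the right of the root edge, and let the label increase by $1$ whenever an edge is crossed from right to left. This is consistent because the increments around each vertex sum to $0$. By duality, Eulerian orientations thus correspond to labelled maps whose root edge goes from $0$ to $1$. Negating the labels gives those whose root edge goes from $0$ to $-1$. Hence $2\Ggf$ counts non-atomic labelled maps with root label $0$, by edges and faces.

Quartic orientations correspond in this way to labelled quadrangulations. Alternating vertices become faces with only two labels, and clockwise faces become local minima. We use the following bijection, in its rooted form.

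\begin{Proposition}[{\cite[Thm.~1]{AB}}]
Labelled quadrangulations whose root edge goes from $0$ to $1$ are in bijection with non-atomic weakly labelled maps with root label $0$. The numbers of faces, of faces with only two labels, and of local minima become the numbers of edges, of monochromatic edges, and of faces, respectively.
\end{Proposition}

So $\Q$ counts non-atomic weakly labelled maps with root label $0$ by edges ($t$), monochromatic edges ($\om$) and faces ($v$). In particular $\Q(t,0,v)=2\Ggf$. From now on we use this description only.

\subsection{Pinned maps and hills}

\begin{Definition}
A \emph{pinned map} is a map whose root vertex, the \emph{pin}, carries no loop and no label, while the other vertices are weakly labelled. The edges at the pin are the \emph{legs}. The map has \emph{level} $\ell$ if all legs end at vertices labelled $\ell$.

A \emph{hill} is a weakly labelled map drawn in the plane, in which all vertices of the outer face have positive labels, together with one or more dangling half-edges called \emph{stems}. The stems lie in the outer face and are attached to vertices labelled $1$. A hill is rooted at one of its stems.
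\end{Definition}

We draw the pin as a horizontal line, with the map above it and the root corner in the unbounded face. The legs are then ordered from left to right.

Give a weight $t$ to each labelled vertex, $\om$ to each monochromatic edge, and $tv$ to each face other than the outer face of a hill. Let $w_k$ be the total weight of pinned maps of level $\ell$ with $k$ legs. \emph{It does not depend on $\ell$}, since labels can be shifted. Let $d_m$ be the total weight of hills with $m+1$ stems. We define
\begin{equation}\label{eq:M}
\M(x)=\sum_{k\ge0}w_k\,x^{-k-1}+\sum_{m\ge0}d_m\,x^m .
\end{equation}

By Euler's relation, the exponent of $t$ in the weight of a pinned map or a hill is its number of edges plus one. Hence $w_k$ and $d_m$ belong to $\zs[\om,v][[t]]$, and are multiples of $t^{k+1}$ and $t$ respectively. A pinned map with no leg is atomic, and a single leg merely marks a corner of a weakly labelled map. Therefore
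\begin{equation}\label{eq:w01}
[x^{-1}]\M=w_0=tv,\qquad [x^{-2}]\M=w_1=t^2(v+\Q).
\end{equation}

\subsection{Formal power series}\label{sec:fps}

Let $u=tv/x$ and $\A=\K[[x,u]]$, a subring of $\K((x))[[t]]$. We give degree $1$ to $x$ and $u$, so that $t$ has degree $2$. The \emph{initial form} of a non-zero element of $\A$ is its homogeneous part of lowest degree. Derivatives, substitutions and coefficient extractions in $x$ are always performed at fixed $t$.

Call $M\in\A$ \emph{admissible} if $M=u(1+h)$, where $h\in\A$ has no constant term. The series~\eqref{eq:M} is admissible. For such a series $tv/M=x/(1+h)$. Hence the substitution $f(x)\mapsto f(M)$ is well defined on $\A$, and it acts on initial forms by exchanging $x$ and $u$.

For $f,g\in\A$, put $\langle f,g\rangle=[x^{-1}]fg'$. This pairing adds degrees, so $\langle f,g\rangle=0$ implies the same relation between the initial forms. For $M$ admissible, we have the change of variables formula
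\begin{equation}\label{eq:res}
\langle f(M),g(M)\rangle=-\langle f,g\rangle=\langle g,f\rangle .
\end{equation}
Indeed, it suffices to check it when $f$ and $g$ are integer powers of $x$. For $n\ne-1$, the series $M^nM'$ is a derivative and has residue $0$, while $M'/M=-1/x+(\log(1+h))'$ has residue $-1$.

All this, and the next two sections, remain valid if $\om$ or $v$ is given a rational value, provided $v\neq0$.

\section{Functional equations}\label{sec:eq}

\subsection{Hill extraction}

A \emph{core} is a planar configuration made of a rooted pin and of disjoint hills, each having the pin in its outer face and being joined to it by at least one of its stems. These stems become legs. The other stems stay \emph{free}, and the pin may carry free stems as well. The faces of the core that are not inner faces of hills are its \emph{holes}.

To \emph{fill} a hole containing $n$ free stems, take a pinned map of level $0$ with $n$ legs, delete its pin, place it in the hole, and join its legs to the free stems in cyclic order. A core is rooted, so any fixed rule can be used to choose the first stem of each hole and of each hill. The fillings of this hole have total weight $w_n$.

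\begin{Lemma}\label{lem:core}
Every pinned map whose legs end at labels $0$ or $1$ is obtained in exactly one way by filling the holes of a core. Its weight is the product of the weights of the hills and of the fillings.
\end{Lemma}

\begin{proof}
Consider the subgraph induced by the vertices with positive labels, and let $K$ be one of its components adjacent to the pin. Take the face of $K$ containing the pin as its outer face, and add to $K$ everything lying in its other faces. By maximality of $K$, an edge leaving this submap goes from a label $1$ either to the pin or to a label $0$. Cutting these edges thus produces a hill.

Each such component is joined to the pin, so it lies in the outer face of all the others. The hills are therefore disjoint, and they form a core with the pin and the legs ending at $1$. For the same reason, every free stem leads to a vertex labelled $0$ outside all the hills. The core is connected, so each hole is a disc. Shrinking the complement of this disc to a point turns its content into a pinned map of level $0$.

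Conversely, fill the holes of any core. The outer boundary of each hill is connected and has positive labels, and its stems lead to the pin or to labels $0$. So the above construction returns the hills we started from. Finally, each labelled vertex, monochromatic edge or face belongs to exactly one hill or one filling.
\end{proof}

\subsection{A Tutte equation}

\begin{Proposition}\label{prop:tutte}
The series $\M$ defined by~\eqref{eq:M} satisfies {\rm(ii)}.
\end{Proposition}

\begin{proof}
Let $k\ge0$, and take a pinned map of level $0$ with $k+1$ legs. Walk along the unbounded face up the right side of the last leg $e$, to its endpoint $a$. Let $e'$ be the edge by which the walk leaves $a$. There are three cases.

If $e'=e$, then $a$ is a leaf, which we delete. This case contributes $tw_k$.

Suppose that $e'$ is another leg, say the $(i+1)$th, with $0\le i<k$. Cut the sphere along the cycle formed by $e$ and $e'$. The side containing the root corner has no edge at $a$, and forms with the pin an arbitrary pinned map of level $0$ with $i$ legs. The other side, once $e$ is glued to $e'$, is an arbitrary one with $k-i$ legs. This contributes $w_iw_{k-i}$.

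If $e'$ is not a leg, slide its starting point down $e$ to the pin, so that it becomes a new last leg. This is reversible and preserves the numbers of vertices and faces. We get an arbitrary pinned map with $k+2$ legs, of which the first $k+1$ end at $0$ and the last at $0$, $1$ or $-1$. The label $0$ means that $e'$ was monochromatic, and contributes $\om w_{k+2}$. For the label $1$, the core has one hill, with say $m+1$ stems, and one hole, with $k+1+m$ free stems. By Lemma~\ref{lem:core} the contribution is $\sum_m d_mw_{k+m+1}$. Negating all labels shows that the label $-1$ contributes the same amount.

Since $t=w_0-s$, the three cases add up to
\begin{equation}\label{eq:tutte}
w_{k+1}=-sw_k+\om w_{k+2}+\sum_{i=0}^kw_iw_{k-i}+2\sum_{m\ge0}d_mw_{k+m+1}.
\end{equation}
The last two terms together equal $[x^{-k-2}]\M^2$. So~\eqref{eq:tutte} says that $[x^{-k-1}]\F=0$.
\end{proof}

\subsection{An encoding by walks}\label{sec:cycle}

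We now compute $w_k$ again, this time at level $1$.

\begin{Proposition}\label{prop:cycle}
The series $\M$ defined by~\eqref{eq:M} satisfies~\eqref{eq:L}.
\end{Proposition}

\begin{proof}
A \emph{comb} is a core with no free stem at the pin, in which all holes except the unbounded one have been filled. Its \emph{height} is the number of stems that remain free. They are ordered from left to right along the unbounded hole. The comb with no leg has height $0$ and weight $1$.

From a comb of height $n$, we can build a comb with one more leg in two ways.
\begin{itemize}
\item Attach a new hill with $m+1$ stems to the pin by its root stem, as a new last leg. The height increases by $m\geq0$, and the weight of this step is $d_m$.
\item For some $l\in\{0,\dots,n-1\}$, take the free stem that is followed by exactly $l$ others, and join it to the pin as a new last leg. This encloses these $l$ stems in a hole, which we fill. The height decreases by $l+1$, and the weight of this step is $w_l$.
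\end{itemize}
Every comb with at least one leg arises exactly once in this way. Indeed, if its last leg is the only leg of its hill, we remove that hill. Otherwise the hole to the left of the last leg is bounded; we empty it and detach the leg from the pin.

In both cases, a step that changes the height by $i\in\zs$ has weight $[x^i]\M$. By Lemma~\ref{lem:core}, a pinned map of level $1$ is a comb, of height $n$ say, together with a filling of its unbounded hole. The fillings have weight $w_n=[x^{-n-1}]\M$, so we can regard this as a final step from $n$ to $-1$. Hence $w_{j-1}$ is the total weight of walks from $0$ to $-1$ with $j$ steps that remain non-negative before their last step.

Without the non-negativity condition, the total weight is $[x^{-1}]\M^j$. Among the $j$ cyclic shifts of a sequence of $j$ integers with sum $-1$, exactly one satisfies the condition: the one that starts just after the first minimum of the partial sums. (This is the cycle lemma~\cite{DM}.) Thus $[x^{-1}]\M^j=jw_{j-1}=j[x^{-j}]\M$.
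\end{proof}

For example, the pinned trees with one labelled vertex and the one-vertex hills give $w_1=t^2v+O(t^3)$ and $\M=t\big(\frac vx+\frac1{1-x}\big)+O(t^2)$, in agreement with $[x^{-1}]\M^2=2w_1$.

\section{The characterisation of the series $\Q$}\label{sec:char}

\begin{Lemma}\label{lem:lagrange}
An admissible series $M$ satisfies~\eqref{eq:L} if and only if $M(M(x))=x$.
\end{Lemma}

\begin{proof}
Condition~\eqref{eq:L} reads $\langle M^j,x\rangle=\langle M,x^j\rangle$. Let $N=M(M(x))$, whose initial form is $x$. By~\eqref{eq:res},
\[
\langle M^j,x\rangle=\langle M,N^j\rangle\qquad\text{and}\qquad\langle M,x^j\rangle=\langle M^j,N\rangle .
\]
So $N=x$ implies~\eqref{eq:L}. Conversely, \eqref{eq:L} gives, for all $j\ge1$,
\[
\langle M,N^j-x^j\rangle=0\qquad\text{and}\qquad\langle M^j,N-x\rangle=0 .
\]
Suppose that $N\ne x$, and let $\delta$ be the initial form of $N-x$. That of $N^j-x^j$ is then $jx^{j-1}\delta$, so $\langle u,x^{j-1}\delta\rangle=\langle u^j,\delta\rangle=0$. But $\langle u^j,g\rangle=j(tv)^j[x^j]g$. Hence $[x^{2-j}]\delta=[x^j]\delta=0$ for all $j\ge1$. This forces $\delta=0$, a contradiction.
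\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
The series~\eqref{eq:M} has all the stated properties, by~\eqref{eq:w01}, Propositions~\ref{prop:tutte} and~\ref{prop:cycle}, and Lemma~\ref{lem:lagrange}.

For uniqueness, let $M\in t\K((x))[[t]]$ satisfy (i) and (ii), and let $F\in t\K[[x,t]]$ be the associated product. The series $y=M-s/x$ is a multiple of $t$ and solves $y(1-\om x-s/x-y)=F/x$. This is the Catalan equation, so
\[
y=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}\frac{(F/x)^{n+1}}{(1-\om x-s/x)^{2n+1}},
\]
that is,
\begin{equation}\label{eq:cat}
M=\frac sx+\sum_{n,k\ge0}\frac1{n+1}\binom{2n}{n}\binom{2n+k}{k}\frac{s^kF^{n+1}}{x^{n+k+1}(1-\om x)^{2n+k+1}} .
\end{equation}
Thus $M\in u\A$, and $M$ is admissible by (i). In particular (iii) is meaningful. Assume that it holds, so that $M$ satisfies~\eqref{eq:L}.

Suppose that $M\ne\M$, and let $\delta$ be the initial form of $M-\M$. The series
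\[
F-\F=(M-\M)(x-\om x^2+s-xM-x\M)
\]
has initial form $x\delta$. By (ii) and (i), $\delta$ therefore contains no negative power of $x$. Now subtract the identities~\eqref{eq:L} for $M$ and $\M$, and keep the terms of lowest degree. For $j\ge2$ this gives $[x^{-1}]u^{j-1}\delta=[x^{-j}]\delta=0$, so $[x^{j-2}]\delta=0$. Hence $\delta=0$, a contradiction.
\end{proof}

\section{The cases $\om=0$ and $\om=1$}\label{sec:01}

\begin{Lemma}\label{lem:inv}
If $I(x)\in\K[[x,t]]$ satisfies $I(\M(x))=I(x)$, then it does not depend on $x$.
\end{Lemma}

\begin{proof}
Otherwise the initial form of $I(x)-I(0)$ would contain only positive powers of $x$, and yet be unchanged by $x\mapsto tv/x$.
\end{proof}

Let $\om\in\{0,1\}$. Put $\lambda=1-x$ if $\om=0$, and $\lambda=1$ if $\om=1$. Then
\[
\lambda\F=\begin{cases}(x\M-s)(1-x)(1-\M)&\text{if }\om=0,\\ (x\M-s)(1-x-\M)&\text{if }\om=1.\end{cases}
\]
This is symmetric in $x$ and $\M$, so by (iii) it is unchanged by $x\mapsto\M(x)$. By (ii) and Lemma~\ref{lem:inv}, it is a series $\R$ that does not depend on $x$, and it is a multiple of $t$. Inserting $\F=\R/\lambda$ in~\eqref{eq:cat} gives
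\begin{equation}\label{eq:explicit}
\M=\frac sx+\sum_{n,k\ge0}\frac1{n+1}\binom{2n}{n}\binom{2n+k}{k}\frac{s^k\,\R^{n+1}}{x^{n+k+1}(1-x)^{a+1}},
\end{equation}
where $a=n$ if $\om=0$, and $a=2n+k$ if $\om=1$.

In $x^{-n-k-1}(1-x)^{-a-1}$, the coefficient of $x^{-1}$ is $\binom{n+k+a}{a}$. So the identity $[x^{-1}]\M=tv=s+t$ is the equation for $\R_0$ or $\R_1$ stated in the introduction. It has the form $t=\R+(\text{terms of total degree at least $2$ in $t$ and $\R$})$, with coefficients in $\zs[v]$. It thus has a unique solution without constant term, and this solution lies in $\zs[v][[t]]$.

The coefficient of $x^{-2}$ in the same fraction is $\binom{n+k+a-1}{a}$ if $n+k>0$, and $0$ otherwise. So the identity $[x^{-2}]\M=t^2(v+\Q)$ gives the formulas of Theorems~\ref{thm:0} and~\ref{thm:1}.

\section{The case $v=1$: the six-vertex model}\label{sec:six}

Let $v=1$, so that $s=0$. We exhibit a series satisfying (i), (ii) and (iii). The parametrisation is that of~\cite[Sec.~6]{BE25}, in the line of~\cite{kostov,EZ}. We write it as a Fourier series, which reduces (i) to a one-line computation.

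\subsection{A parametrisation of $\M$}

For indeterminates $q$ and $\zeta$, let
\[
e_n=\frac1{q^n+\om+q^{-n}},\qquad C=\Big(1+2(\om+2)\sum_{n\ge1}e_n\Big)^{-1},
\]
\[
X(\zeta)=C\sum_{n\ge1}e_n(2-\zeta^n-\zeta^{-n})=-C\sum_{n\ge1}\frac{(q/\zeta)^n(1-\zeta^n)^2}{1+\om q^n+q^{2n}},\qquad Y(\zeta)=X(q/\zeta).
\]
In the ring $\K[[\zeta,q/\zeta]]$ we have $X=-(q/\zeta)(1+\cdots)$ and $Y=-\zeta(1+\cdots)$. We relate $t$ to $q$ by
\begin{equation}\label{eq:tq}
t=-[\zeta^{-1}]YX'=C^2\sum_{n\ge1}ne_n^2(q^{-n}-q^n)=-\frac{q}{2(\om+2)}\frac{dC}{dq}=q+O(q^2).
\end{equation}
Setting $x=X$ then identifies $\A$ with $\K[[\zeta,q/\zeta]]$. Let $M$ be the admissible series such that $M(X)=Y$. Exchanging $\zeta$ and $q/\zeta$ gives $M(Y)=X$, which is (iii). The change of variables of Section~\ref{sec:fps} gives $[x^{-1}]M=-[\zeta^{-1}]M(X)X'=t$, which is (i).

To prove (ii), call an element of $\K[[\zeta,q/\zeta]]$ \emph{symmetric} if its coefficients in $q$ are Laurent polynomials unchanged by $\zeta\mapsto1/\zeta$. The coefficient of $q^n$ then has degree at most $n$. So the symmetric elements are the power series in $q$ and $p=q(2-\zeta-1/\zeta)$. Since $X=p(1+\cdots)$ is one of them, they are also the power series in $t$ and $X$, and setting $X=0$ amounts to setting $\zeta=1$.

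From $q^{-n}e_n=1-(\om+q^n)e_n$ we get
\[
Y(\zeta)=\frac{C\zeta}{\zeta-1}+C\sum_{n\ge1}e_n\big(2+\om\zeta^n+q^n(\zeta^n-\zeta^{-n})\big).
\]
Thus $Y$ lies in $\K(\zeta)[[q]]$. In this ring, the definition of $C$ gives
\begin{equation}\label{eq:three}
Y(\zeta)+\om X(\zeta)+Y(1/\zeta)=1 .
\end{equation}
Hence $F=XY(1-\om X-Y)$ equals $X(\zeta)Y(\zeta)Y(1/\zeta)$. The double zero of $X$ at $\zeta=1$ cancels the two simple poles. So $F$ is symmetric, and (ii) holds. By Proposition~\ref{prop:char}, $M=\M$.

Letting $\zeta\to1$ in the last product gives $\F(0)$. We can also obtain it by extracting the coefficient of $x^0$ in (ii), using~\eqref{eq:L} with $j=2$. This yields
\begin{equation}\label{eq:F0}
C^3\sum_{n\ge1}n^2e_n=\F(0)=t-(\om+2)\,t^2(1+\Q).
\end{equation}

\subsection{Theta functions}

Kronecker's identity~\cite[Ch.~21]{WW} states that
\[
\frac{\theta'(0)\,\theta(\alpha+z)}{\theta(\alpha)\,\theta(z)}=\cot\alpha+\cot z+4\sum_{m,n\ge1}q^{mn}\sin(2m\alpha+2nz).
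\]
For $\om=-2\cos2\alpha$ we have $\om+2=4\sin^2\alpha$ and $\sum_mq^{mn}\sin2m\alpha=e_n\sin2\alpha$. The even part in $z$ of the right-hand side is therefore $\cot\alpha+4\sin2\alpha\sum_ne_n\cos2nz$. Comparing the coefficients of $z^0$ and $z^2$ gives
\[
C=\cot\alpha\,\frac{\theta(\alpha)}{\theta'(\alpha)},\qquad
C\sum_{n\ge1}n^2e_n=\frac1{96\sin^2\alpha}\left(\frac{\theta'''(0)}{\theta'(0)}-\frac{\theta'''(\alpha)}{\theta'(\alpha)}\right).
\]
The heat equation $8q\,\partial_q\theta=-\theta''-\theta$ turns~\eqref{eq:tq} into the relation between $t$ and $q$ of Theorem~\ref{thm:six}. Then~\eqref{eq:F0} shows that $\F(0)=\widetilde\R$, and gives the expression of $\Q(t,\om,1)$.

\section{Differential algebraicity}\label{sec:DA}

In each case we place $\Q$ in a field of finite transcendence degree that is closed under differentiation.

\subsection{The cases $\om=0$ and $\om=1$}

Let $M\in\qs((x))[[r,s]]$ be the right-hand side of~\eqref{eq:explicit}, with $\R$ replaced by $r$, and with $r$ and $s$ regarded as independent variables. Put $\Omega=[x^{-1}]M-s$ and $\Lambda=[x^{-2}]M$. We have shown that
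\begin{equation}\label{eq:OL}
t=\Omega(\R,t(v-1)),\qquad t^2(v+\Q)=\Lambda(\R,t(v-1)).
\end{equation}
The series $A=xM-s$ and $B=x(1-\om x-M)$ have sum $c=x-\om x^2-s$ and product $rx/\lambda$. So $P^{1/2}:=\lambda(B-A)$ is a square root of
\[
P=\lambda(\lambda c^2-4rx),
\]
which is a polynomial of degree $4$ in $x$. Let $J_k=[x^{-1}]x^kP^{-1/2}$, and let $\V$ be the span of $1,J_0,J_1,J_2$ over $\qs(r,s)$.

\begin{Lemma}
The space $\V$ contains $\Omega$ and $\Lambda$, and is closed under $\partial_r$ and $\partial_s$.
\end{Lemma}

\begin{proof}
We have $2xM=c+2s-(\lambda c^2-4rx)P^{-1/2}$. For both claims it thus suffices to show that $[x^{-1}]x^kP^{-m-1/2}\in\V$ for all $k\ge-1$ and $m\ge0$. We use Hermite's classical reduction, by induction on $m$.

Let $m=0$. For $j\ge0$, the derivative $(x^jP^{1/2})'=(jx^{j-1}P+x^jP'/2)P^{-1/2}$ has no residue. The polynomial factor has degree exactly $j+3$, so $J_{j+3}$ is a combination of $J_0,\dots,J_{j+2}$. It remains to treat $J_{-1}$. The general identity
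\[
(B-A)\big(\log(B/A)\big)'=2(A+B)'-(A+B)\big(\log AB\big)'
\]
gives here
\[
\big(\log(B/A)\big)'=(2\lambda c'-c/x)P^{-1/2}=\big(s/x+1-(\om+2)x\big)P^{-1/2}.
\]
Since $B/A=x\lambda(1-\om x-M)^2/r$, the left-hand side has residue $1$. Hence $sJ_{-1}+J_0-(\om+2)J_1=1$, and $J_{-1}\in\V$.

Let $m\ge1$. The polynomial $\lambda c^2-4rx$ has degree $1$ in $r$, with coprime coefficients, so it is irreducible over $\qs(r,s)$. It follows that $P$ and $xP'$ are coprime. Write $x^{k+1}=fP+gxP'$ with $f,g\in\qs(r,s)[x]$. An integration by parts gives
\[
[x^{-1}]x^kP^{-m-1/2}=[x^{-1}]\Big(\frac fx+\frac{2g'}{2m-1}\Big)P^{-m+1/2},
\]
which lies in $\V$ by induction.
\end{proof}

Now substitute $r=\R$ and $s=t(v-1)$. This is injective on $\qs[[r,s]]$, because a series whose lowest homogeneous part is $h(r,s)$, of degree $d$, is sent to $h(1,v-1)t^d+O(t^{d+1})$. The field $\mathbb L=\qs(r,s,J_0,J_1,J_2)$ thus becomes a subfield of $\qs(v)((t))$. By the lemma and~\eqref{eq:OL}, it contains $t$, $v$ and $\Q$. Differentiating the first equation in~\eqref{eq:OL} gives
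\[
\partial_t\R=\frac{1-(v-1)\,\partial_s\Omega}{\partial_r\Omega}\in\mathbb L,\qquad \partial_v\R=-\frac{t\,\partial_s\Omega}{\partial_r\Omega}\in\mathbb L .
\]
By the chain rule, $\mathbb L$ is closed under $\partial_t$ and $\partial_v$. Its transcendence degree is at most $5$ over $\qs$, hence at most $3$ over $\qs(t,v)$. So $\Q$ and its first three derivatives in $t$ are algebraically dependent over $\qs(t,v)$, and the same holds in $v$. This completes the proofs of Theorems~\ref{thm:0} and~\ref{thm:1}.

\subsection{The case $v=1$}\label{sec:DAsix}

The function $\phi=-(\log\theta)''$ differs from a Weierstrass function by a constant~\cite[Ch.~21]{WW}, so $(\phi'''/\phi')'=12\phi'$. Hence the $z$-derivatives of $\theta$ generate a ring of finite transcendence degree over $\qs$, and so do their values at $z=0$ and $z=\alpha$. Consider the field generated by these values, $q$, $\cos\alpha$ and $\sin\alpha$. It is closed under $\partial_\alpha$, and under $\partial_q$ by the heat equation. It contains $t$ and $\om$, so it is also closed under $\partial_t$ and $\partial_\om$. As it contains $\Q$, this series is differentially algebraic.

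For the last claim of Theorem~\ref{thm:six}, we first show that $d\widetilde\R/dt=C$. Write $\{f,g\}=\zeta q\,(\partial_\zeta f\,\partial_qg-\partial_qf\,\partial_\zeta g)$. Each of the changes of variable $\zeta\mapsto q/\zeta$ and $\zeta\mapsto1/\zeta$ reverses the sign of this bracket. The first exchanges $X$ and $Y$. The second fixes $X$ and sends $Y$ to $1-\om X-Y$, by~\eqref{eq:three}. So both leave $\{X,Y\}$ unchanged. Moreover $\{X,Y\}$ has no pole at $\zeta=1$, so it is symmetric. By Lemma~\ref{lem:inv} it equals its constant term in $\zeta$, which is $-q\,dt/dq$ by~\eqref{eq:tq}. Applying $\{X,\cdot\}$ to $\F(X)=XY(1-\om X-Y)$ now gives
\[
\zeta X'\cdot(\partial_t\F)(X)=X\cdot\big(Y(\zeta)-Y(1/\zeta)\big).
\]
Dividing by $\zeta-1$ and letting $\zeta\to1$, we obtain $d\widetilde\R/dt=C$.

Let $\alpha\in\pi\zs/N$ with $\sin2\alpha\ne0$, and write $q=e^{2\pi i\tau}$. Then
\[
\frac1C=1+4\tan\alpha\sum_{m,n\ge1}q^{mn}\sin2m\alpha
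\qquad\text{and}\qquad
\sum_{n\ge1}n^2e_n=\sum_{m,n\ge1}n^2q^{mn}\,\frac{\sin2m\alpha}{\sin2\alpha}
\]
are Eisenstein series of level $N$, that is, modular forms of weights $1$ and $3$ respectively~\cite[Ch.~4]{DS}. By~\eqref{eq:F0}, $\widetilde\R$ is a non-constant modular function. A modular form of weight $1$, expressed locally in terms of a modular function, satisfies a linear differential equation of order $2$ with algebraic coefficients~\cite[Prop.~21]{zagier}. Hence $dt/d\widetilde\R=1/C$ is D-finite in $\widetilde\R$, and so is $t$. This completes the proof of Theorem~\ref{thm:six}.

\end{document}
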